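\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\bd}{\partial_{\infty}}
\newcommand{\dP}{d_{\mathbb{P}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\la}{\mathsf{a}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\law}{law}

\title{The H\"older exponent of inverse Anosov limit maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
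Tsouvalas calculated the H\"older exponent of the inverse of the limit map of a $(1,1,2)$-hyperconvex representation and left the general case open. We show that for Borel Anosov representations of free groups into $\SL_d(\R)$ this problem has two different generic answers. We work under an open transversality condition, which every such representation satisfies on a subgroup of finite index. For a Baire generic representation, the exponent is determined by the ratios of the first and the $k$-th eigenvalue, where $k$ is least such that the representation is $(1,1,k)$-hyperconvex. For Lebesgue almost every representation with $k=3$, outside a borderline case, it is the solution of an optimization problem with an entropy constraint. In $\SL_3(\R)$ this formula has transitions at simple root entropy $\frac13$ and $\frac12$, and the two answers differ on a set of positive measure. We also calculate the exponent for every Anosov representation of a surface group into $\SL_3(\R)$.
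\end{abstract}

\maketitle

\section{Introduction}

An Anosov representation $\rho$ of a hyperbolic group $\Gamma$, in the sense of Labourie \cite{La} and Guichard--Wienhard \cite{GW}, embeds the boundary $\bd\Gamma$ into projective space by a bi-H\"older map $\xi^1_\rho$. Two exponents measure the distortion of this embedding. Tsouvalas \cite[Thm. 1.2]{Ts} expressed the H\"older exponent of $\xi^1_\rho$ through the eigenvalues of the elements of $\rho(\Gamma)$. He obtained a similar expression for the inverse map when $\rho$ is $(1,1,2)$-hyperconvex \cite[Thm. 1.9]{Ts}, and pointed out that no general formula is known.

In this paper we show that, beyond the hyperconvex case, the exponent of the inverse behaves like a Diophantine exponent. It has one value in the sense of category and in general another one in the sense of measure. We calculate the first in all dimensions, and the second for the class which follows the hyperconvex one.

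We begin with some conventions. Let $\Gamma$ be a non-elementary hyperbolic group and $X$ a {\em model space} for $\Gamma$, that is, a proper geodesic space on which $\Gamma$ acts properly and cocompactly by isometries. Fix $x_0\in X$. We write $|\gamma|_X=d_X(x_0,\gamma x_0)$, $|\gamma|_{X,\infty}$ for the stable translation length, and $(x\cdot y)$ for the Gromov product at $x_0$. The singular values and the moduli of the eigenvalues of a matrix are $\sigma_1\geq\sigma_2\geq\cdots$ and $\ell_1\geq\ell_2\geq\cdots$.

Let $d\geq3$. A representation $\rho:\Gamma\to\SL_d(\R)$ is {\em Borel Anosov} if all the ratios $\frac{\sigma_j}{\sigma_{j+1}}(\rho(\gamma))$ grow at least exponentially in $|\gamma|_X$. For $d=3$ every Anosov representation is of this kind. Such a representation has a limit map $\xi_\rho=(\xi^j_\rho)_j$ from $\bd\Gamma$ to the variety $\mathcal F$ of full flags. With $\dP$ the angle metric on $\mathbb P(\R^d)$, put
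$$\beta(\rho):=\limsup_{x\neq y,\ (x\cdot y)\to\infty}\frac{-\log \dP\big(\xi^1_\rho(x),\xi^1_\rho(y)\big)}{(x\cdot y)}.$$
For a visual metric comparable to $a^{-(x\cdot y)}$, {\em the H\"older exponent of the inverse of $\xi^1_\rho$ is $(\log a)/\beta(\rho)$}. The problem is therefore to calculate $\beta(\rho)$. For $2\leq j\leq d$ set
$$\beta_j(\rho):=\sup_{\gamma}\frac{\log\frac{\ell_1}{\ell_j}(\rho(\gamma))}{|\gamma|_{X,\infty}},$$
where $\gamma$ runs over the elements of infinite order. Following Pozzetti--Sambarino--Wienhard \cite{PSW}, $\rho$ is {\em $(1,1,j)$-hyperconvex} if
$$\big(\xi^1_\rho(x)\oplus\xi^1_\rho(y)\big)\cap\xi^{d-j}_\rho(z)=\{0\}\quad\text{for all distinct }x,y,z\in\bd\Gamma.$$
This is an open condition, and it always holds for $j=d$. Let $k(\rho)$ be the least $j\geq2$ for which it holds. The formula of \cite{Ts} reads $\beta(\rho)=\beta_2(\rho)$ for $k(\rho)=2$.

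When $\Gamma$ is free of rank $r$, the space $\Hom(\Gamma,\SL_d(\R))=\SL_d(\R)^r$ is a manifold and carries a Lebesgue measure class.

\begin{definition}
A Borel Anosov representation $\rho$ of a free group $\Gamma$ is {\em flexible} if, for all distinct $x,y,z\in\bd\Gamma$, the map $\rho'\mapsto(\xi_{\rho'}(x),\xi_{\rho'}(y),\xi_{\rho'}(z))\in\mathcal F^3$ is a submersion at $\rho$. The set of flexible representations is denoted by $\U$.
\end{definition}

By Theorem \ref{flex} below, $\U$ is open and every Borel Anosov representation of a free group is virtually flexible. Our first result gives the exponent in the sense of category.

\begin{theorem}\label{baire}
Let $\Gamma$ be free and $2\leq k\leq d$. The equality
$$\beta(\rho)=\beta_k(\rho)$$
holds on a dense $G_\delta$ subset of $\{\rho\in\U:k(\rho)=k\}$.
\end{theorem}

The almost sure value involves entropies. Let $h_j(\rho)$ be the critical exponent of the series $\sum\frac{\ell_{j+1}}{\ell_j}(\rho(\gamma))^s$, taken over the non-trivial conjugacy classes. For $b>0$ let $H_\rho(b)$ be the critical exponent of the series $\sum\frac{\ell_3}{\ell_2}(\rho(\gamma))^s$, taken only over those classes with $\log\frac{\ell_1}{\ell_3}(\rho(\gamma))\geq b|\gamma|_{X,\infty}$. A finite sum has critical exponent $-\infty$. Define
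$$\beta_*(\rho):=\sup\big\{b>0:\ H_\rho(b)\geq1-2h_1(\rho)\big\},$$
with $\sup\emptyset=0$. We always have $\beta_*\leq\beta_3$, with equality if $h_1\geq\frac12$. The main result of the paper is the following.

\begin{theorem}\label{main}
Let $\Gamma$ be free. For Lebesgue almost every $\rho\in\U$ the following hold.

\noindent\textup{(i)} If $2\leq j\leq d-1$ and $2h_1(\rho)+h_j(\rho)<j-1$, then $k(\rho)\leq j$.

\noindent\textup{(ii)} If $k(\rho)=3$ and $2h_1(\rho)+h_2(\rho)\neq1$, then
$$\beta(\rho)=\max\big\{\beta_2(\rho),\beta_*(\rho)\big\}.$$
\end{theorem}

The bound $k(\rho)\leq3$ is automatic for $d=3$. By (i), it holds almost surely in any dimension as soon as $2h_1+h_3<2$. We do not obtain an almost sure formula for $k(\rho)\geq4$, nor in the borderline case $2h_1+h_2=1$.

\subsection{Flexible representations}
We do not know whether flexibility can be dropped from these theorems. However, the numbers $\beta$, $\beta_j$ and $k$ do not change on passing to a subgroup of finite index, and in this way the hypothesis can always be arranged.

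\begin{theorem}\label{flex}
Flexibility is an open condition. For every Borel Anosov representation $\rho$ of a free group $\Gamma$ there is $R>0$ with the property: if $\Gamma'<\Gamma$ is a normal subgroup of finite index without non-trivial elements of word length at most $R$, then $\rho|_{\Gamma'}$ is flexible.
\end{theorem}

Such subgroups exist by residual finiteness. Theorems \ref{baire} and \ref{main} then apply in a whole neighbourhood of $\rho|_{\Gamma'}$ in $\Hom(\Gamma',\SL_d(\R))$.

\subsection{Surface groups and dimension three}
If the boundary is a circle and $k(\rho)\leq3$, no genericity is needed.

\begin{theorem}\label{circle}
Let $\Gamma$ be a non-elementary hyperbolic group and $\rho:\Gamma\to\SL_d(\R)$ Borel Anosov, with $k=k(\rho)$. Then $\beta_2(\rho)\leq\beta(\rho)\leq\beta_k(\rho)$, and there is $c>0$ such that
$$\dP\big(\xi^1_\rho(x),\xi^1_\rho(y)\big)\geq c\,e^{-\beta_k(\rho)(x\cdot y)}\quad\forall\,x,y\in\bd\Gamma.$$
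If $\bd\Gamma$ is a circle and $k\leq3$, then $\beta(\rho)=\beta_k(\rho)$, so the inverse of $\xi^1_\rho$ attains its exponent.
\end{theorem}

A torsion free Anosov subgroup of $\SL_3(\R)$ is a free group or a surface group \cite{CT}. In this dimension $h_1=h_2$, and $k(\rho)=3$ means that the limit set contains three collinear points. The previous theorems thus give the following picture.

\begin{corollary}\label{three}
Consider Anosov representations $\rho:\Gamma\to\SL_3(\R)$ whose limit set contains three collinear points.

\noindent\textup{(i)} If $\Gamma$ is a surface group, then $\beta(\rho)=\beta_3(\rho)$.

\noindent\textup{(ii)} If $\Gamma$ is free, then almost every such $\rho\in\U$ satisfies $h_1(\rho)\geq\frac13$ and
$$\beta(\rho)=\begin{cases}\max\{\beta_2(\rho),\beta_*(\rho)\}&\text{if }\ \frac13<h_1(\rho)<\frac12,\\ \beta_3(\rho)&\text{if }\ h_1(\rho)\geq\frac12.\end{cases}$$
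\end{corollary}

\subsection{Representations for which the two formulas differ}
The intermediate regime does occur.

\begin{theorem}\label{example}
There are a free group, a model space, and an open set $\mathcal V$ of flexible representations into $\SL_3(\R)$ such that $\mathcal N=\{\rho\in\mathcal V:k(\rho)=3\}$ has positive measure and:

\noindent\textup{(i)} $\beta_2(\rho)<\beta(\rho)=\beta_*(\rho)<\beta_3(\rho)$ for almost every $\rho\in\mathcal N$;

\noindent\textup{(ii)} $\beta(\rho)=\beta_3(\rho)$ on a dense $G_\delta$ subset of $\mathcal N$.
\end{theorem}

The functions $\beta_j$ are continuous, so $\beta|_{\mathcal N}$ is discontinuous almost everywhere. In particular, no expression which depends continuously on $\rho$, as the one in \cite[Thm. 1.9]{Ts} does, can give the exponent of the inverse in general, even for a fixed value of $k(\rho)$.

\subsection{Related work}
Guichard \cite{Gu} calculated the boundary regularity of divisible convex sets, which gives the exponent of the inverse for the dividing groups (see \cite[\S1]{Ts}). Zhang--Zimmer \cite{ZZ} treated the regularity of other differentiable limit sets. Dang--Kapovich--Lyubich--Zhao \cite[App. C]{DKLZ} prove the bi-H\"older property for limit maps into complex flag manifolds. Our Lemma \ref{distance} refines the distance estimates of \cite[\S5]{PSW} on which \cite{Ts} relies.

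Flexibility is a transversality condition in the tradition of Falconer's work on self-affine sets \cite{Fa}. B\'ar\'any--K\"aenm\"aki--Yu \cite{BKY} combined transversality with a Baire argument to study the failure of projective separation for planar self-affine sets. The Borel--Cantelli argument for our upper bound is of the kind used by Hunt--Kaloshin \cite{HK} for inverses of typical projections. The threshold $2h_1+h_2=1$ is the analogue of the dimension threshold for homoclinic tangencies \cite{PY,MY}.

The main difficulty is the lower bound in Theorem \ref{main} (ii), since it has to hold at almost every non-hyperconvex parameter. We show that one degenerate triple forces very good approximate degeneracies, at prescribed points of the boundary, for a definite proportion of the parameters in small balls. The method of rescaling the $L^1$ norms of the Littlewood--Paley pieces of a measure, which we use for this, appears in the work of Algom--Rodriguez Hertz--Wang \cite{ARW} and Jin--Sahlsten \cite{JS} on convolutions and projections. Here it is applied to a measure on the parameter space, and the equidistribution it requires comes from a theorem of Li \cite{Li}.

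\section{Background}

We write $A\lesssim B$ if $A\leq CB$ for a constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Free groups}
For a free group $\Gamma$ we fix a basis, write $|g|$ for the word length, and view $\bd\Gamma$ as the set of infinite reduced words. The cylinder $[g]$ consists of the words starting with $g$. A {\em tripod} is a triple in $\bd\Gamma$ with three different first letters. Tripods form a compact set which meets every orbit of triples of distinct points. By the Morse lemma, $|gh|_X=|g|_X+|h|_X+O(1)$ if the product $gh$ is reduced, and $(x\cdot y)=|g|_X+O(1)$ if $g$ is the longest common prefix of $x$ and $y$.

\subsection{Anosov representations}
Put $\kappa_j(g)=\kappa_j^\rho(g)=\log\frac{\sigma_j}{\sigma_{j+1}}(\rho(g))$, so that $\kappa_j(g^{-1})=\kappa_{d-j}(g)$. Let $U_j(A)$ be the span of the first $j$ left singular vectors of a matrix $A$. The limit map of a Borel Anosov representation is continuous and equivariant, sends distinct points to transverse flags, and sends the attracting point $\gamma^+$ of $\gamma$ to the attracting flag of $\rho(\gamma)$. Moreover $U_j(\rho(\gamma_n))\to\xi^j_\rho(x)$ whenever $\gamma_n\to x$. See \cite{GW,BPS}.

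For every $\gamma$ there is $\gamma'$ with $|\gamma'|_{X,\infty}=|\gamma|_X+O(1)$ and $\ell_j(\rho(\gamma'))\asymp\sigma_j(\rho(\gamma))$ for all $j$. This follows from a theorem of Kassel--Potrie applied to the semisimplification of $\rho$, whose singular values are comparable to those of $\rho$; see \cite[Thm. 2.6 \& Prop. 2.7]{Ts}. Therefore
\begin{equation}\label{ams}
\log\tfrac{\sigma_1}{\sigma_j}(\rho(\gamma))\leq\beta_j(\rho)|\gamma|_X+O(1).
\end{equation}

\begin{lemma}\label{standard}
Let $\Gamma$ be free and $\rho_0$ Borel Anosov. The following hold uniformly for $\rho,\rho'$ in a neighbourhood of $\rho_0$ in $\Hom(\Gamma,\SL_d(\mathbb C))$.

\noindent\textup{(i)} The flag $\xi_\rho(x)$ is continuous in $(\rho,x)$ and holomorphic in $\rho$.

\noindent\textup{(ii)} We have $c|g|-C\leq\kappa_j^\rho(g)\leq C|g|$, and $\sigma_j(\rho(gh))\asymp\sigma_j(\rho(g))\sigma_j(\rho(h))$ if $gh$ is reduced.

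\noindent\textup{(iii)} If $x\in[g]$, then $\xi^j_\rho(x)$ is within $O(e^{-\kappa_j^\rho(g)})$ of $U_j(\rho(g))$, and the derivative of $\rho(g)$ at the flag $\xi_\rho(g^{-1}x)$ has norm $O(e^{-c|g|})$.

\noindent\textup{(iv)} $|\kappa^\rho_j(g)-\kappa^{\rho'}_j(g)|\lesssim1+|g|\,|\rho-\rho'|$.
\end{lemma}

\begin{proof}
For (i) see \cite[Thm. 6.1]{BCLS}. The Anosov constants, and the convergence of $U_j$ along geodesic rays, are locally uniform in $\rho$ \cite{GW,BPS}. Hence, if $g$ is long and $gy$ is reduced, $\xi^j_\rho(y)$ is uniformly transverse to $U_{d-j}(\rho(g)^{-1})$. This gives (iii), and also
$$\|\wedge^j\rho(g)v\|\asymp\|\wedge^j\rho(g)\|\quad\text{for unit }v\in\wedge^j\xi^j_\rho(y),$$
which implies (ii). The logarithm of the left hand side is a sum of $|g|$ terms, one for each letter of $g$. Each of them is uniformly Lipschitz in $\rho$ by (i), and (iv) follows.
\end{proof}

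By (iv), for every $\eta>0$ there is a neighbourhood of $\rho_0$ on which
\begin{equation}\label{compare}
(1-\eta)\kappa^{\rho_0}_j-C\leq\kappa_j^\rho\leq(1+\eta)\kappa_j^{\rho_0}+C.
\end{equation}
In particular the functions $\beta_j$ are continuous.

We will treat $\rho$ and $\check\rho:=\wedge^2\rho^*$ in parallel. Let $\pi$ be either of them. Both $\frac{\sigma_1}{\sigma_2}(\pi(g))$ and $\frac{\sigma_2}{\sigma_3}(\pi(g))$ grow exponentially. Thus $\pi$ attaches to each $x\in\bd\Gamma$ a limit line $\Lambda_\pi(x)$, a limit plane $P_\pi(x)$, and limit subspaces of codimension one and two. We write the last two as the kernels of a unit covector $\phi_\pi(x)$ and a unit decomposable $2$-form $\zeta_\pi(x)$, defined up to sign.

These objects are smooth functions of the flag $\xi_\rho(x)$. Indeed, in a basis $(e_i)$ adapted to this flag, $\Lambda_{\check\rho}$ is spanned by $e_{d-1}^*\wedge e_d^*$, the plane $P_{\check\rho}$ is spanned by this vector and $e_{d-2}^*\wedge e_d^*$, and the two kernels are the annihilators of $e_1\wedge e_2$ and of $\{e_1\wedge e_2,e_1\wedge e_3\}$. Note that $\zeta_\rho(x)$ spans $\Lambda_{\check\rho}(x)$. We set
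$$\kappa_\pi(g)=\log\tfrac{\sigma_1}{\sigma_2}(\pi(g)),\qquad\tau_\pi(x,y,z)=|\zeta_\pi(z)(v,v')|,$$
where $v\in\Lambda_\pi(x)$ and $v'\in\Lambda_\pi(y)$ are unit vectors. Then $\kappa_\rho=\kappa_1$ and $\kappa_{\check\rho}(g)=\kappa_2(g^{-1})$. We have $k(\rho)>2$ exactly when $\tau_\rho$ vanishes on some triple of distinct points.

\subsection{Critical exponents}
Let $\Gamma$ be free. For $\gamma\neq e$ put
$$r_\rho(\gamma)=\frac{\kappa_1(\gamma)+\kappa_2(\gamma)}{|\gamma|_X},\qquad\Gamma_b=\{\gamma\neq e:r_\rho(\gamma)\geq b\}.$$
For cyclically reduced $\gamma$ we have $\ell_j(\rho(\gamma))\asymp\sigma_j(\rho(\gamma))$ and $|\gamma|_{X,\infty}=|\gamma|_X+O(1)$. Every word becomes cyclically reduced after adding at most one letter, and a cyclically reduced word $\gamma$ has at most $|\gamma|$ cyclically reduced conjugates. Hence $h_j$ is the critical exponent of $\sum_\Gamma e^{-s\kappa_j}$, and $0<h_j<\infty$.

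For the same reasons, the critical exponent $\hat H_\rho(b)$ of $\sum_{\Gamma_b}e^{-s\kappa_2}$ satisfies $\hat H_\rho(b)\leq H_\rho(b')$ and $H_\rho(b)\leq\hat H_\rho(b')$ for $b'<b$. So we may use $\hat H_\rho$ in place of $H_\rho$ in the definition of $\beta_*$.

\begin{lemma}\label{strict}
If $2h_1+h_2>1$ and $0<b<\beta_*(\rho)$, then $\hat H_\rho(b)>s_0:=\max\{0,1-2h_1\}$.
\end{lemma}

\begin{proof}
For $E\subset\Gamma$ let $Z_n(E)$ be the sum of $e^{-s_0\kappa_2}$ over the words of length $n$ in $E$. We have $Z_{n+m}(\Gamma)\lesssim Z_n(\Gamma)Z_m(\Gamma)$ and $s_0<h_2$, so $Z_n(\Gamma)\gtrsim e^{cn}$ by Fekete's lemma. Choose $b'\in(b,\beta_*)$. Then $\hat H_\rho(b')\geq s_0$, and so $\limsup\frac1n\log Z_n(\Gamma_{b'})\geq0$.

Any two words can be joined into a reduced word by one letter. If $\varepsilon$ is small and $n$ is large, joining a word of length $n$ from $\Gamma_{b'}$ to an arbitrary word of length $\lfloor\varepsilon n\rfloor$ gives an element of $\Gamma_b$. Hence $\limsup\frac1n\log Z_n(\Gamma_b)>0$, which is the claim.
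\end{proof}

\subsection{A spectral gap}
For a flag $\eta\in\mathcal F$ choose unit vectors $\Phi\in\eta^1$ and $\Omega\in\wedge^2\eta^2$, and put $\mathsf c(A,\eta)=\log\big(\|(\wedge^2A)\Omega\|/\|A\Phi\|^2\big)$. This is minus the first simple root of the Iwasawa cocycle. We use the following special case of Li's theorem.

\begin{theorem}[{Li \cite[Thm. 4.19]{Li}}]\label{li}
Let $\mu$ be a finitely supported probability measure on $\SL_d(\R)$ whose support generates a Zariski dense subgroup. There are $B\in\mathbb N$ and $C,c,y_0>0$ such that
$$\Big|\int e^{iy\mathsf c(A,\eta)}f(A\eta)\,d\mu^{*j}(A)\Big|\leq C|y|^Be^{-cj}\big(\|f\|_\infty+\operatorname{Lip}f\big)$$
for all Lipschitz $f:\mathcal F\to\mathbb C$, all $\eta\in\mathcal F$, $j\geq1$ and real $y$ with $|y|\geq y_0$.
\end{theorem}

\section{Some Lemmata}

In this section $\rho$ is Borel Anosov, and we drop it from the notation for limit maps. Given $x\neq y$, choose $\gamma$ such that $\gamma x_0$ is at bounded distance from a center of the triangle $(x_0,x,y)$. Then $|\gamma|_X=(x\cdot y)+O(1)$. In a free group we take for $\gamma$ the longest common prefix of $x$ and $y$.

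\begin{lemma}\label{distance}
With $k=k(\rho)$ we have $\dP(\xi^1(x),\xi^1(y))\gtrsim\frac{\sigma_k}{\sigma_1}(\rho(\gamma))$. If $\Gamma$ is free and $k\leq3$, then for every $z\in[\gamma^{-1}]$,
\begin{equation}\label{dist}
\dP\big(\xi^1(x),\xi^1(y)\big)\asymp e^{-\kappa_1(\gamma)}\big(\tau_\rho(\gamma^{-1}x,\gamma^{-1}y,z)+e^{-\kappa_2(\gamma)}\big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $|\gamma|_X$ is large. The points $x'=\gamma^{-1}x$, $y'=\gamma^{-1}y$ and $\gamma^{-1}x_0$ have bounded pairwise Gromov products. Hence the flag $(U_j(\rho(\gamma)^{-1}))_j$ is close to $\xi(z)$ for a point $z$ such that $(x',y',z)$ stays in a compact set of triples of distinct points.

Use coordinates in an orthonormal basis $(e_i)$ of right singular vectors of $\rho(\gamma)$, so that $U_{d-j}(\rho(\gamma)^{-1})=\langle e_{j+1},\ldots,e_d\rangle$. Let $v\in\xi^1(x')$ and $v'\in\xi^1(y')$ be unit vectors and $p_{ij}=v_iv'_j-v_jv'_i$. Transversality gives $|v_1|,|v_1'|\gtrsim1$, and $(1,1,k)$-hyperconvexity gives $\max_{i<j\leq k}|p_{ij}|\gtrsim1$. Using the identity $v_1p_{ij}=v_ip_{1j}-v_jp_{1i}$ we obtain $\max_{j\leq k}|p_{1j}|\gtrsim1$ and
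$$\dP\big(\xi^1(x),\xi^1(y)\big)\asymp\frac{\|\rho(\gamma)v\wedge\rho(\gamma)v'\|}{\sigma_1(\rho(\gamma))^2}\asymp\max_{j\geq2}\tfrac{\sigma_j}{\sigma_1}(\rho(\gamma))\,|p_{1j}|.$$
This proves the first claim. If $k\leq3$, the right hand side is comparable to $e^{-\kappa_1(\gamma)}(|p_{12}|+e^{-\kappa_2(\gamma)})$. Finally $|p_{12}|=\tau_\rho(x',y',z)+O(e^{-\kappa_2(\gamma)})$ for $z\in[\gamma^{-1}]$, by Lemma \ref{standard} (iii).
\end{proof}

\begin{lemma}\label{periodic}
Let $\gamma$ have infinite order and repelling point $\gamma^-$. Suppose that $x,y,\gamma^-$ are distinct and that $\xi^1(x)\oplus\xi^1(y)$ meets $\xi^{d-j+1}(\gamma^-)$ non-trivially, where $j\geq2$. Then
$$\beta(\rho)\geq\log\tfrac{\ell_1}{\ell_j}(\rho(\gamma))\big/|\gamma|_{X,\infty}.$$
\end{lemma}

\begin{proof}
The plane $\xi^1(x)\oplus\xi^1(y)$ contains a non-zero vector whose image under $\rho(\gamma)^n$ has norm $O(\ell_j^n)$. So $\rho(\gamma)^n$ multiplies areas in this plane by $O(\ell_1^n\ell_j^n)$. It multiplies lengths in $\xi^1(x)$ and $\xi^1(y)$ by factors comparable to $\ell_1^n$. Thus $\dP(\xi^1(\gamma^nx),\xi^1(\gamma^ny))\lesssim(\ell_j/\ell_1)^n$, while $(\gamma^nx\cdot\gamma^ny)=n|\gamma|_{X,\infty}+O(1)$.
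\end{proof}

For a free group, let $\mathcal S(\rho)$ be the set of $\gamma\in\Gamma$ for which there is a tripod $(x,y,z)$ with
$$z\in[\gamma^{-1}]\quad\text{and}\quad\tau_\rho(x,y,z)\leq e^{-\kappa_2(\gamma)}.$$
The next lemma turns the calculation of $\beta$ into an approximation problem.

\begin{lemma}\label{formula}
If $\Gamma$ is free and $k(\rho)\leq3$, then
$$\beta(\rho)=\max\Big\{\beta_2(\rho),\ \limsup_{\gamma\in\mathcal S(\rho),\,|\gamma|\to\infty}r_\rho(\gamma)\Big\},$$
where the second term is omitted if $\mathcal S(\rho)$ is finite.
\end{lemma}

\begin{proof}
A plane meets every hyperplane, so $\beta\geq\beta_2$ by Lemma \ref{periodic}. If a tripod $(x,y,z)$ shows that $\gamma\in\mathcal S(\rho)$, then \eqref{dist} gives $\dP(\xi^1(\gamma x),\xi^1(\gamma y))\lesssim e^{-\kappa_1(\gamma)-\kappa_2(\gamma)}$. This proves one inequality.

Conversely, let $b$ exceed the right hand side. Take $x,y,\gamma,z$ as in \eqref{dist} with $\gamma\neq e$, and let $\tau\leq1$ be the value of $\tau_\rho$ appearing there. Write $\gamma=\gamma''\gamma'$, where $\gamma'$ is the longest suffix, possibly empty, with $\tau\leq e^{-\kappa_2(\gamma')}$. Then $\gamma'\in\mathcal S(\rho)$, and $\tau+e^{-\kappa_2(\gamma)}\gtrsim e^{-\kappa_2(\gamma')}$ by maximality. By \eqref{dist} and \eqref{ams},
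$$-\log\dP\big(\xi^1(x),\xi^1(y)\big)\leq\kappa_1(\gamma'')+\kappa_1(\gamma')+\kappa_2(\gamma')+O(1)\leq b|\gamma|_X+O(1).$$
Hence $\beta(\rho)\leq b$.
\end{proof}

\section{Flexibility}

\begin{proof}[Proof of Theorem \ref{flex}]
Deformations by conjugation account for the directions tangent to the $\SL_d(\R)$-orbits in $\mathcal F^3$. Modulo these directions, the differentials associated with a triple and with its $\Gamma$-translates correspond to each other. So it is enough to test flexibility on tripods. By Lemma \ref{standard} (i) and Cauchy's estimates, the differential depends continuously on the representation and on the tripod. Openness follows by compactness.

Now let $\Gamma'$ be as in the statement, with $R\geq2$. For $g\in\Gamma$, the map $\rho'\mapsto\rho(g)\rho'(g^{-1}\cdot g)\rho(g)^{-1}$ is a diffeomorphism of $\Hom(\Gamma',\SL_d(\R))$. It fixes $\rho|_{\Gamma'}$ and replaces $\xi_{\rho'}$ by $\rho(g)\xi_{\rho'}(g^{-1}\cdot)$. It is therefore enough to consider a tripod $(x_1,x_2,x_3)$ of $\Gamma$.

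Let $\epsilon_i$ be the oriented edge of the Cayley tree of $\Gamma$ which leaves $e$ towards $x_i$. The $\Gamma'$-translates of these three edges are pairwise distinct as unoriented edges. Given $A_1,A_2,A_3\in\mathfrak{sl}_d(\R)$, define an antisymmetric function $\omega$ on oriented edges by $\omega(h\epsilon_i)=\operatorname{Ad}(\rho(h))A_i$ for $h\in\Gamma'$, and by zero on the remaining edges. The sum $u(\gamma)$ of $\omega$ along the path from $e$ to $\gamma$ is a cocycle on $\Gamma'$. Since $\Gamma'$ is free, $u$ is tangent to a smooth path of representations through $\rho|_{\Gamma'}$.

Write $A\cdot\eta$ for the infinitesimal action on flags. Differentiating the equivariance of the limit map along the path gives
$$\dot\xi(x)=u(\gamma)\cdot\xi(x)+D\rho(\gamma)\,\dot\xi(\gamma^{-1}x),\qquad\gamma\in\Gamma'.$$
We also have $\omega(h\epsilon_i)\cdot\xi(x)=D\rho(h)\big(A_i\cdot\xi(h^{-1}x)\big)$. Let $\gamma$ tend to $x$ at bounded distance from the ray $[e,x)$. As $\dot\xi$ is bounded, Lemma \ref{standard} (iii) yields
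$$\dot\xi(x)=\sum_{\epsilon\subset[e,x)}\omega(\epsilon)\cdot\xi(x).$$
The $n$-th term is $O(e^{-cn}\max_i\|A_i\|)$, with constants independent of $\Gamma'$. Every edge $h\epsilon_i$ with $h\neq e$ is at distance at least $R-1$ from $e$. Hence
$$\dot\xi(x_i)=A_i\cdot\xi(x_i)+O\big(e^{-cR}\max_j\|A_j\|\big),\qquad i=1,2,3.$$
The maps $A\mapsto A\cdot\eta\in T_\eta\mathcal F$ have uniformly bounded right inverses. So for large $R$ the map $(A_i)_i\mapsto(\dot\xi(x_i))_i$ is onto.
\end{proof}

Let $\delta^j_\rho(x,y,z)$ be the distance between the images of $\xi^1_\rho(x)$ and $\xi^1_\rho(y)$ in $\mathbb P(\R^d/\xi^{d-j}_\rho(z))$. It vanishes on some tripod exactly when $k(\rho)>j$.

\begin{lemma}\label{sublevel}
Let $\rho_0\in\U$ and $\pi\in\{\rho,\check\rho\}$. For each tripod, $\tau_\pi$ is locally the absolute value of a smooth function of $\rho\in\U$ whose differential is non-zero at its zeros. There is a neighbourhood $V$ of $\rho_0$ such that, uniformly over tripods and $\varepsilon>0$,
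$$\Leb\{\rho\in V:\tau_\pi\leq\varepsilon\}\lesssim\varepsilon,\qquad\Leb\{\rho\in V:\delta^j_\rho\leq\varepsilon\}\lesssim\varepsilon^{j-1}.$$
\end{lemma}

\begin{proof}
Regard $\zeta_\pi(z)(v,v')$ as a function of three pairwise transverse flags. The linear form $\zeta_\pi(z)(\cdot,v')$ is non-zero, because $v'\notin\ker\zeta_\pi(z)$. It vanishes on $\ker\zeta_\pi(z)$, so it does not vanish identically on the complementary plane $P_\pi(x)$. By moving the first flag we can move $\Lambda_\pi(x)$ inside $P_\pi(x)$ with non-zero speed. Thus the function is a submersion at its zeros.

Similarly, moving the first flag shows that the vanishing of $\delta^j$ is locally given by $j-1$ independent equations, and $\delta^j$ is comparable to the norm of their left hand sides. By flexibility these statements persist for the corresponding functions of $\rho$. These functions depend continuously on the tripod in the $C^1$ topology, so the estimates follow from the implicit function theorem and compactness.
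\end{proof}

\section{Proofs of Theorems \ref{baire} and \ref{circle}}

\begin{proof}[Proof of Theorem \ref{circle}]
The inequalities follow from Lemma \ref{distance}, from \eqref{ams}, and from Lemma \ref{periodic} with $j=2$. It remains to show that $\beta\geq\beta_3$ when $\bd\Gamma$ is a circle and $k(\rho)=3$.

For $z\in\bd\Gamma$, let $p_z(x)$ be the image of $\xi^1(x)$ in $\mathbb P(\R^d/\xi^{d-2}(z))$. For $x\neq z$ this point is different from the image of $\xi^{d-1}(z)$. So $p_z$ is a continuous map from the interval $\bd\Gamma\smallsetminus\{z\}$ to an affine line. By Lemma \ref{periodic} with $j=3$, it suffices to prove that no $p_z$ is injective.

Suppose that $p_{z_0}$ is injective. Then $p_z$ is strictly monotone for $z$ in the dense orbit $\Gamma z_0$, and by continuity every $p_z$ is weakly monotone. Since $k(\rho)=3$, some $p_z$ is not injective. It is then constant on an open arc $I$ which does not contain $z$.

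Take $\gamma$ with $\gamma^+\in I$. The map $p_{\gamma^{-n}z}$ is constant on $\gamma^{-n}I$. Letting $n\to\infty$, we see that $p_{\gamma^-}$ is constant. The pairs $(\gamma^+,\gamma^-)$ are dense in $\bd\Gamma\times\bd\Gamma$, so we may let $\gamma^-$ tend to $z_0$. Thus $p_{z_0}$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{baire}]
The case $k=2$ is contained in Theorem \ref{circle}, so let $k\geq3$. The set $\U_k=\{\rho\in\U:k(\rho)=k\}$ is locally closed, hence a Baire space. Let $O_n$ be the set of $\rho\in\U_k$ for which there are $x\neq y$ with
$$(x\cdot y)>n\quad\text{and}\quad-\log\dP\big(\xi^1_\rho(x),\xi^1_\rho(y)\big)>\big(\beta_k(\rho)-\tfrac1n\big)(x\cdot y).$$
It is open in $\U_k$. Since $\beta\leq\beta_k$ on $\U_k$, the intersection of the $O_n$ is the set where $\beta=\beta_k$. We show that $O_n$ is dense.

Given $\rho\in\U_k$, choose distinct $x,y,z$ such that $\xi^1_\rho(x)\oplus\xi^1_\rho(y)$ meets $\xi^{d-k+1}_\rho(z)$. Choose $\gamma$ such that $\log\frac{\ell_1}{\ell_k}(\rho'(\gamma))>(\beta_k(\rho')-\frac1n)|\gamma|_{X,\infty}$ for all $\rho'$ near $\rho$, and take conjugates $\gamma_i$ of $\gamma$ with $\gamma_i^-\to z$. The maps $\rho'\mapsto(\xi_{\rho'}(x),\xi_{\rho'}(y),\xi_{\rho'}(\gamma_i^-))$ converge in $C^1$ near $\rho$ to a submersion. So for large $i$ they take the value $(\xi_\rho(x),\xi_\rho(y),\xi_\rho(z))$ at points $\rho_i\to\rho$.

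Then $k(\rho_i)\geq k$ by construction, and $k(\rho_i)\leq k$ for large $i$ by openness. Lemma \ref{periodic} gives $\beta(\rho_i)>\beta_k(\rho_i)-\frac1n$, so $\rho_i\in O_n$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Throughout this section $\Gamma$ is free.

\subsection{The upper bound}
Fix $\rho_0\in\U$ and a small $\eta>0$. Let $V$ be a neighbourhood of $\rho_0$ on which \eqref{compare} and Lemma \ref{sublevel} hold. In this subsection $\kappa_j$, $h_j$ and $\Gamma_b$ refer to $\rho_0$.

For $t>0$, the words $g$ which are minimal, with respect to taking prefixes, among those with $\kappa_j(g)\geq t$ define a partition $\mathcal P_j(t)$ of $\bd\Gamma$ into cylinders. They satisfy $\kappa_j(g)=t+O(1)$, so there are $O(e^{(h_j+\eta)t})$ of them. For $\rho\in V$, the map $\xi^j_\rho$ varies by $O(e^{-(1-\eta)t})$ on each cylinder.

\begin{proof}[Proof of Theorem \ref{main} \textup{(i)}]
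Suppose that $2h_1+h_j<j-1$. Choose one tripod in each cell of $\mathcal P_1(t)\times\mathcal P_1(t)\times\mathcal P_{d-j}(t)$ which contains one. If $\rho\in V$ and $k(\rho)>j$, then $\delta^j_\rho\lesssim e^{-(1-\eta)t}$ at one of the chosen tripods. Since $h_{d-j}=h_j$, Lemma \ref{sublevel} gives
$$\Leb\{\rho\in V:k(\rho)>j\}\lesssim e^{(2h_1+h_j+3\eta)t}e^{-(j-1)(1-\eta)t}.$$
For small $\eta$ this tends to $0$ as $t\to\infty$. Countably many such neighbourhoods cover the set of $\rho_0$ satisfying the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(ii) (upper bound)}]
Suppose that $k(\rho_0)\leq3$ and $b>\beta_*(\rho_0)$, so that $\hat H_{\rho_0}(b)<1-2h_1$. We may assume that $k\leq3$ on $V$.

Let $\gamma$ be long, put $t=\kappa_2(\gamma)$, and choose one tripod in each cell of $\mathcal P_1(t)\times\mathcal P_1(t)\times\{[\gamma^{-1}]\}$ which contains one. For $\rho\in V$, the map $\xi^{d-2}_\rho$ varies by $O(e^{-(1-\eta)t})$ on $[\gamma^{-1}]$. So if $\gamma\in\mathcal S(\rho)$, then $\tau_\rho\lesssim e^{-(1-\eta)t}$ at one of the chosen tripods. Therefore
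$$\Leb\{\rho\in V:\gamma\in\mathcal S(\rho)\}\lesssim e^{-(1-2h_1-3\eta)\kappa_2(\gamma)}.$$
For small $\eta$ this is summable over $\Gamma_b$. By the Borel--Cantelli lemma, $\mathcal S(\rho)\cap\Gamma_b$ is finite for almost every $\rho\in V$. For such $\rho$, Lemma \ref{formula} and \eqref{compare} give $\beta(\rho)\leq\max\{\beta_2(\rho),(1+\eta)b\}$.

The set of $\rho_0\in\U$ with $k(\rho_0)\leq3$ and $\beta_*(\rho_0)<b$ is covered by countably many such $V$, with $\eta$ as small as we wish. Letting $b$ run through the rationals, we obtain $\beta\leq\max\{\beta_2,\beta_*\}$ almost everywhere on $\{k\leq3\}\cap\U$.
\end{proof}

\subsection{Random boundary points}
A {\em code} is a finite set $W$ of reduced words, together with a positive rational probability vector $p$ on $W$. We require that all the words begin and end with one and the same letter $\la$, and that none is a prefix of another. A product $u$ of code words is reduced and determines its factors, and we extend $p$ multiplicatively to such products.

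If $w_1,w_2,\ldots$ are independent with law $p$, we call $w_1w_2\cdots\in[\la]$ a {\em random point} and $w_1^{-1}w_2^{-1}\cdots\in[\la^{-1}]$ a {\em random past} of the code. For $0<s<1$ and $\pi\in\{\rho,\check\rho\}$, the code is {\em $s$-spread for $\pi$} if for some $c>0$
$$p(u)\lesssim e^{-s\kappa_\pi(u)-c|u|}\quad\text{for all products $u$ of code words.}$$
By Lemma \ref{standard} (iv) this is an open condition on $\rho$, with locally uniform constants.

\begin{lemma}\label{codes}
Let $E\subset\Gamma$ and $0<s<1$, and suppose that the series $\sum_{g\in E}e^{-t\kappa_\pi(g)}$ has critical exponent greater than $s$. For arbitrarily large $N$ there is a code which is $s$-spread for $\pi$, generates $\Gamma$, and whose words are obtained from words of length $N$ in $E$ by adding a bounded number of letters at both ends.
\end{lemma}

\begin{proof}
Let $\la=\la_1,\la_2,\ldots,\la_r$ be the basis. Put $t_0=\la_2\la$, $t_1=\la t_0$, and $t_{j+1}=\la^{j+1}t_0\la_j\la$ for $1\leq j\leq r$. None of these words is a prefix of another. The group generated by the elements $t_0^{-1}t_i$ contains $t_0^{-1}\la t_0$, and hence every $\la_j\la$. In particular it contains $t_0$, and so it is all of $\Gamma$.

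Let $W$ consist of the words $\la\,\mathsf b\,g\,\mathsf b't_i$, where $g\in E$ has length $N$ and $0\leq i\leq r+1$. Here the letters $\mathsf b,\mathsf b'\in\{\la_1,\la_2\}$ are chosen once for each $g$ so that the words are reduced. The sums $M_N=\sum_{g\in E,\,|g|=N}e^{-s\kappa_\pi(g)}$ are unbounded. Choose $p$ so that each word built from $g$ has probability at most $e^{-s\kappa_\pi(g)}/M_N$. By Lemma \ref{standard} (ii), the code is $s$-spread as soon as $M_N$ exceeds a constant independent of $N$.
\end{proof}

We call $\rho\in\U$ {\em regular} if it has Zariski dense image and satisfies the following condition. Whenever $s\in(0,1)$ is rational and a code is $s$-spread for $\pi\in\{\rho,\check\rho\}$, we have
\begin{equation}\label{energy}
\E\,\tau_\pi(x,x',\theta)^{-s}<\infty,
\end{equation}
where $x,x'$ are random points and $\theta$ is a random past, all independent.

\begin{lemma}\label{regular}
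Almost every $\rho\in\U$ is regular.
\end{lemma}

\begin{proof}
Almost every tuple of at least two elements of $\SL_d(\R)$ generates a Zariski dense subgroup. There are countably many codes. So it suffices to fix one, and to prove \eqref{energy} almost everywhere on a small open set $V$ where it is uniformly $s$-spread.

Almost surely $x\neq x'$. Let $g$ be their longest common prefix. Since $g$ starts with $\la$ and $\theta$ starts with $\la^{-1}$, the triple $g^{-1}(x,x',\theta)$ is a tripod. By transversality, $\pi(g)$ stretches $\Lambda_\pi(g^{-1}x)$ and $\Lambda_\pi(g^{-1}x')$ by factors comparable to $\sigma_1(\pi(g))$. Likewise it pulls $\zeta_\pi(\theta)$ back to a multiple of $\zeta_\pi(g^{-1}\theta)$ whose norm is comparable to $\sigma_1(\pi(g))\sigma_2(\pi(g))$. Hence
$$\tau_\pi(x,x',\theta)\asymp e^{-\kappa_\pi(g)}\tau_\pi(g^{-1}x,g^{-1}x',g^{-1}\theta).$$
As $s<1$, Lemma \ref{sublevel} bounds $\int_V\tau_\pi^{-s}d\rho$ uniformly over tripods. The word $g$ differs by boundedly many letters from the product of the initial code words shared by $x$ and $x'$. This product equals a given $u$ with probability at most $p(u)^2$. Therefore
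$$\int_V\E\,\tau_\pi(x,x',\theta)^{-s}d\rho\lesssim\sum_up(u)^2\sup_Ve^{s\kappa_\pi(u)}\lesssim\sum_up(u)e^{-c|u|}<\infty,$$
and the lemma follows.
\end{proof}

\subsection{The lower bound}
The next proposition is the main step.

\begin{proposition}\label{core}
Let $\rho_0$ be regular with $k(\rho_0)=3$, and put $\pi_1=\pi_2=\rho_0$ and $\pi_3=\check\rho_0$. For $i=1,2,3$ let $W_i$ be a code which generates $\Gamma$ and is $s_i$-spread for $\pi_i$, where the $s_i\in(0,1)$ are rational and $s_1+s_2+s_3>1$.

There are $C,c>0$ such that for every large $n$ there is a word $g$ with $|g|\leq Cn$ and the following property. For a proportion at least $c$ of the $\rho$ in the ball of radius $Ce^{-n}$ around $\rho_0$, there is a tripod $(x,y,z)$ such that $z=gw_1w_2\cdots$ is a reduced product with all $w_j\in W_3$, and
$$\tau_\rho(x,y,z)\leq\exp(-n^{3/2}).$$
\end{proposition}

\begin{proof}
We attach to a random tripod a parameter at which it degenerates, and show that the law of this parameter is well spread down to very small scales. All constants are independent of $n$.

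\medskip
\noindent{\em Step 1. Three linear forms.}
Fix a tripod $\mathbf x^0=(x_1^0,x_2^0,x_3^0)$ with $\tau_{\rho_0}(\mathbf x^0)=0$. Choose linear forms $\varphi_i$ which do not vanish on $\Lambda_{\pi_i}(x_i^0)$. For $(\rho,x)$ near $(\rho_0,x^0_i)$, let $v_i(\rho,x)$ be the vector with $\varphi_i(v_i)=1$ in $\Lambda_\rho(x)$ if $i=1,2$, and in $\Lambda_{\check\rho}(x)$ if $i=3$. Recall that $v_3$ is a $2$-form, and set
$$F(\rho,\mathbf x)=v_3(\rho,x_3)\big(v_1(\rho,x_1),v_2(\rho,x_2)\big).$$
Then $|F|\asymp\tau_\rho$. Let $L_i$ be the linear form in $v_i$ obtained by freezing the other two arguments at $(\rho_0,\mathbf x^0)$. It vanishes on $\Lambda_{\pi_i}(x_i^0)$.

We claim that $L_i$ does not vanish identically on $P_{\pi_i}(x^0_i)$. For $i=1,2$ this was shown in the proof of Lemma \ref{sublevel}. For $i=3$, use a basis adapted to $\xi(x_3^0)$. If the claim fails, then both $e_{d-1}^*\wedge e_d^*$ and $e_{d-2}^*\wedge e_d^*$ vanish on $(v_1,v_2)$. The non-zero vector $e_d^*(v_1)v_2-e_d^*(v_2)v_1$ then lies in $\xi^{d-3}(x_3^0)$, which contradicts $k(\rho_0)=3$. Thus $L_i\wedge\varphi_i$ is non-zero on $P_{\pi_i}(x_i^0)$ for all $i$.

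Put $f_i(x)=L_i(v_i(\rho_0,x))$. For a word $g$ which has a long common prefix with $x_i^0$, let $\Phi_g$ and $\Omega_g$ be the pull-backs of $\varphi_i$ and $L_i\wedge\varphi_i$ by $\pi_i(g)$. If $gx$ and $gx'$ are reduced, and $v,v'$ span $\Lambda_{\pi_i}(x),\Lambda_{\pi_i}(x')$, then
\begin{equation}\label{increment}
f_i(gx)-f_i(gx')=\frac{\Omega_g(v,v')}{\Phi_g(v)\Phi_g(v')}.
\end{equation}
The spaces $U_1(\pi_i(g))$ and $U_2(\pi_i(g))$ are close to $\Lambda_{\pi_i}(x^0_i)$ and $P_{\pi_i}(x^0_i)$. By the claim, $\|\Phi_g\|\asymp\|\pi_i(g)\|$ and $\|\Omega_g\|\asymp\|\wedge^2\pi_i(g)\|$. The singular value gaps and Lemma \ref{standard} (iii) now give, for every $\theta\in[g^{-1}]$,
\begin{equation}\label{shape}
\begin{gathered}
\|\Omega_g\|/\|\Phi_g\|^2\asymp e^{-\kappa_{\pi_i}(g)},\\
\frac{\Phi_g}{\|\Phi_g\|}=\pm\phi_{\pi_i}(\theta)+O(e^{-c|g|}),\qquad\frac{\Omega_g}{\|\Omega_g\|}=\pm\zeta_{\pi_i}(\theta)+O(e^{-c|g|}).
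\end{gathered}
\end{equation}

\medskip
\noindent{\em Step 2. A random parameter.}
Let $g_i$ be the shortest prefix of $x_i^0$ with $\kappa_{\pi_i}(g_i)\geq n$, followed if necessary by one letter so that $g_iw$ is reduced for $w\in W_i$. Then $\kappa_{\pi_i}(g_i)=n+O(1)$. The word in the statement will be $g_3$. Let $x_i$ be $g_i$ followed by a random point of $W_i$, independently for $i=1,2,3$, and put $\mathbf x=(x_1,x_2,x_3)$. This is a tripod.

Suppose that $x,x'\in[g]$ are near $x_i^0$ and that $g$ is long. By Lemma \ref{standard} (iii) and (iv), the holomorphic function $\rho\mapsto v_i(\rho,x)-v_i(\rho,x')$ is $O(e^{-\kappa_{\pi_i}(g)})$ on the complex ball of radius $1/|g|$ around $\rho_0$. By Cauchy's estimates,
\begin{equation}\label{cauchy}
\big\|d_\rho\big(v_i(\rho,x)-v_i(\rho,x')\big)\big\|\lesssim|g|\,e^{-\kappa_{\pi_i}(g)}\quad\text{for }|\rho-\rho_0|\leq\tfrac1{2|g|}.
\end{equation}

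By Lemma \ref{sublevel} there are smooth coordinates $\rho=(t,t')$ centered at $\rho_0$, with $t\in\R$, such that $\partial_tF(\rho_0,\mathbf x^0)=-1$. For $|\rho-\rho_0|\lesssim e^{-n}$, \eqref{cauchy} gives $\partial_tF(\rho,\mathbf x)=-1+O(ne^{-n})$. Fix $t'$ with $|t'|\leq e^{-n}$; the estimates below are uniform in $t'$. Since $F((0,t'),\mathbf x)=O(e^{-n})$, there is a constant $C_0$ such that the equation
$$F\big((t,t'),\mathbf x\big)=0$$
has a unique solution $t=T(\mathbf x)$ with $|t|\leq C_0e^{-n}$.

Let $K=\lceil n^{3/2}\rceil$. Consider an integer $q$ with $q_0\leq q\leq K$, where $q_0$ is a large constant, and put
$$m=\lfloor\sqrt q\rfloor,\qquad l=q-m.$$
Let $u_i$ be the shortest product of initial code words of $g_i^{-1}x_i$ with $\kappa_{\pi_i}(u_i)\geq l$. Then $\kappa_{\pi_i}(g_iu_i)=n+l+O(1)$ and $|g_iu_i|\lesssim n^{3/2}$.

Take two values $\mathbf x,\mathbf x'$ with the same $\mathbf u=(u_1,u_2,u_3)$, and let $\rho=(T(\mathbf x'),t')$. Expand $F(\rho,\mathbf x)=F(\rho,\mathbf x)-F(\rho,\mathbf x')$ by trilinearity into three terms. The $i$-th term contains the difference $v_i(\rho,x_i)-v_i(\rho,x'_i)=O(e^{-n-l})$. By \eqref{cauchy}, this difference changes by $O(n^2e^{-2n-l})$ when $\rho$ is replaced by $\rho_0$. The other two arguments are within $O(e^{-n})$ of their values at $(\rho_0,\mathbf x^0)$. Together with the estimate for $\partial_tF$, this gives
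$$T(\mathbf x)-T(\mathbf x')=\sum_{i=1}^3\big(f_i(x_i)-f_i(x_i')\big)+O(n^2e^{-2n-l}).$$
Hence, conditionally on $\mathbf u$,
\begin{equation}\label{linear}
e^{n+l}T=\mathrm{const}+Y_1+Y_2+Y_3+O(n^2e^{-n}),\qquad Y_i:=e^{n+l}f_i(x_i).
\end{equation}
The $Y_i$ are conditionally independent, and each has conditional range of bounded diameter.

\medskip
\noindent{\em Step 3. Fourier estimates.}
Define $G_i(\lambda)=\E\,\big|\E(e^{\sqrt{-1}\lambda Y_i}\mid u_i)\big|^2$. We prove that
\begin{align}
\frac1R\int_{-R}^RG_3(\lambda)\,d\lambda&\lesssim qR^{-s_3}&&\text{for }1\leq R\leq e^{2m},\label{average}\\
G_i(\lambda)&\lesssim q|\lambda|^{-s_i}&&\text{for }1\leq|\lambda|\leq e^{2m},\ i=1,2.\label{pointwise}
\end{align}
Fix $i$. Let $x,x'$ be two new independent random points of $W_i$, and $v,v'$ unit vectors in $\Lambda_{\pi_i}(x),\Lambda_{\pi_i}(x')$. Consider pairs $\eta=(\Phi,\Omega)$, up to signs, of a unit covector $\Phi$ and a unit $2$-form $\Omega=L\wedge\Phi$. When $\Phi$ vanishes on no possible value of $v$, put
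$$Q(\eta,\lambda)=\E\exp\Big(\sqrt{-1}\lambda\frac{\Omega(v,v')}{\Phi(v)\Phi(v')}\Big)=\Big|\E\exp\Big(\sqrt{-1}\lambda\frac{L(v)}{\Phi(v)}\Big)\Big|^2\geq0.$$
Integrate this against the Fej\'er kernel, whose Fourier transform is supported in $[-1,1]$. Since $|\Phi(v)\Phi(v')|\leq1$, we obtain
\begin{equation}\label{fejer}
\frac1R\int_{-R}^RQ(\eta,\lambda)\,d\lambda\lesssim\Prob\big(|\Omega(v,v')|\leq1/R\big).
\end{equation}

Write $x_i=g_iw_1w_2\cdots$. For $g=g_iw_1\cdots w_j$, let $\eta_j$ be the normalization of $(\Phi_g,\Omega_g)$, and let $S_j=n+l+\log(\|\Omega_g\|/\|\Phi_g\|^2)$. By \eqref{shape} and transversality there is $c_1>0$ such that, for $j\geq1$, the covector of $\eta_j$ satisfies $|\Phi(v)|\geq c_1$ for all possible $v$. The number $J$ of code words in $u_i$ is a stopping time. It satisfies $cq\leq J\leq Cq$, and $|S_J|\leq C_1$ for a constant $C_1$, by \eqref{shape}. From \eqref{increment} we get
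\begin{equation}\label{stop}
G_i(\lambda)=\E\,Q(\eta_J,e^{S_J}\lambda)\leq\sum_{cq\leq j\leq Cq}\E\big[\mathbf 1_{|S_j|\leq C_1}Q(\eta_j,e^{S_j}\lambda)\big].
\end{equation}

Fix $j$ in this range. Extend $w_j^{-1}\cdots w_1^{-1}$, using further independent words, to a random past $\theta$. By \eqref{shape} and Lemma \ref{standard} (iii), the $2$-form of $\eta_j$ is $\pm\zeta_{\pi_i}(\theta)+O(e^{-cj})$. For $1\leq R\lesssim e^{2m}$ we have $e^{-cj}\lesssim1/R$. So \eqref{fejer}, \eqref{energy} and Markov's inequality give
\begin{equation}\label{past}
\E\,\frac1R\int_{-R}^RQ(\eta_j,\lambda)\,d\lambda\lesssim\Prob\big(\tau_{\pi_i}(x,x',\theta)\leq C/R\big)\lesssim R^{-s_i}.
\end{equation}
After a change of variable in $\lambda$, \eqref{stop} and \eqref{past} prove \eqref{average}.

Now let $i\in\{1,2\}$. Choose a smooth compactly supported $\chi\geq0$ which equals $1$ on $[-C_1,C_1]$. Choose also a Lipschitz function $\chi_0(\eta)\in[0,1]$ which equals $1$ when $\min_v|\Phi(v)|\geq c_1$ and $0$ when $\min_v|\Phi(v)|\leq c_1/2$. Put
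$$A(\eta,s)=\chi_0(\eta)\chi(s)Q(\eta,e^s\lambda),$$
and let $\hat A(\eta,y)$ be its Fourier transform in $s$. The $j$-th term of \eqref{stop} is at most
$$\E\,A(\eta_j,S_j)=\frac1{2\pi}\int_\R\E\big[e^{\sqrt{-1}yS_j}\hat A(\eta_j,y)\big]\,dy.$$
The pairs $\eta$ are partial flags of $(\R^d)^*$, and we regard $\hat A(\cdot,y)$ as a function of a full flag. With $M=\rho_0(w_j)^{\mathsf T}\cdots\rho_0(w_1)^{\mathsf T}$ we have $\eta_j=M\eta_0$ and $S_j=S_0+\mathsf c(M,\eta_0)$. Since $W_i$ generates $\Gamma$ and $\rho_0$ is Zariski dense, Theorem \ref{li} applies to this random walk.

Integrating by parts $B+2$ times in $s$, we see that the supremum and the Lipschitz constant of $\hat A(\cdot,y)$ are $O(|\lambda|^{B+3}|y|^{-B-2})$. So the range $|y|\geq y_0$ contributes $O(e^{-cj}|\lambda|^{B+3})$. This is $O(|\lambda|^{-1})$, because $j\gtrsim q$ and $|\lambda|\leq e^{2\sqrt q}$. For $|y|\leq y_0$ we use
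$$|\hat A(\eta_j,y)|\leq\int A(\eta_j,s)\,ds\lesssim\frac1{|\lambda|}\int_{|\lambda'|\leq C|\lambda|}Q(\eta_j,\lambda')\,d\lambda'.$$
By \eqref{past}, this range contributes $O(|\lambda|^{-s_i})$. Summing over $j$ proves \eqref{pointwise}.

\medskip
\noindent{\em Step 4. Summation over scales.}
Fix a smooth probability density $\psi$ supported in $[-1,1]$. Put $\psi_q(t)=e^q\psi(e^qt)$, $\Delta_q=\psi_{q+1}-\psi_q$ and
$$D_q=\psi_q*\law(e^nT).$$
Let $\nu_{\mathbf u}$ be the conditional law of $Y_1+Y_2+Y_3$. We condition on $\mathbf u$ and dilate by $e^l$, which does not change $L^1$ norms of densities. By \eqref{linear} and the bound $\|\Delta_m'\|_1\lesssim e^m$,
$$\|D_{q+1}-D_q\|_1\leq\E\|\Delta_m*\nu_{\mathbf u}\|_1+O(n^2e^{m-n}).$$
The function $\Delta_m*\nu_{\mathbf u}$ is supported in an interval of bounded length. By the Cauchy--Schwarz inequality, Plancherel's theorem and independence,
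$$\big(\E\|\Delta_m*\nu_{\mathbf u}\|_1\big)^2\lesssim\int_\R|\hat\Delta_0(e^{-m}\lambda)|^2\,G_1(\lambda)G_2(\lambda)G_3(\lambda)\,d\lambda.$$
We have $|\hat\Delta_0(\lambda)|\lesssim\min\{|\lambda|,|\lambda|^{-2}\}$ and $G_i\leq1$. So the ranges $|\lambda|\leq1$ and $|\lambda|\geq e^{2m}$ contribute $O(e^{-2m})$. Put $\varepsilon=\min\{1,s_1+s_2+s_3-1\}>0$. Applying \eqref{average} and \eqref{pointwise} on each shell $e^{r-1}\leq|\lambda|\leq e^r$, we bound the rest of the integral by a constant times
$$q^3\sum_{r=1}^{2m}e^{-2|r-m|}e^{-\varepsilon r}\lesssim q^3e^{-\varepsilon m}.$$
We conclude that
$$\|D_{q+1}-D_q\|_1\lesssim q^{3/2}e^{-\varepsilon\sqrt q/2}+n^2e^{\sqrt q-n}\qquad(q_0\leq q\leq K).$$
The first term is summable in $q$. The sum of the second over $q\leq K$ tends to $0$ as $n\to\infty$. We may therefore fix $q_0$ so that $\|D_K-D_{q_0}\|_1\leq\frac12$ for all large $n$.

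It follows that $D_{q_0}$ has mass at least $\frac12$ on the set $\{D_K>0\}$. Since $D_{q_0}\lesssim e^{q_0}$, the measure of this set is bounded below independently of $n$ and $t'$. If $D_K(e^nt)>0$, then $|t-T(\mathbf x)|\leq e^{-n-K}$ for some value of $\mathbf x$. For $\rho=(t,t')$ we then have $\tau_\rho(\mathbf x)\lesssim e^{-n-K}$, which is at most $\exp(-n^{3/2})$ for large $n$. Integrating over $|t'|\leq e^{-n}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(ii) (lower bound)}]
We know that $\beta\geq\beta_2$, and by part (i) we may assume that $2h_1+h_2>1$. For rational $b>0$ and $N\in\mathbb N$ consider the Borel set
$$\mathcal E=\big\{\rho\in\U:\ r_\rho(\gamma)\leq b\text{ for all }\gamma\in\mathcal S(\rho)\text{ with }|\gamma|\geq N\big\}.$$
Let $\rho_0$ be regular, with $k(\rho_0)=3$, $2h_1(\rho_0)+h_2(\rho_0)>1$ and $\beta_*(\rho_0)>b$. We claim that $\rho_0$ is not a density point of $\mathcal E$.

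Choose $b<b'<b''<\beta_*(\rho_0)$. By Lemma \ref{strict} there are rationals $s_1=s_2<h_1(\rho_0)$ and $s_3<\hat H_{\rho_0}(b'')$ in $(0,1)$ with $s_1+s_2+s_3>1$. Apply Lemma \ref{codes} to $\Gamma$ and $\rho_0$ to get $W_1=W_2$. Apply it to $\{\gamma^{-1}:r_{\rho_0}(\gamma)\geq b''\}$ and $\check\rho_0$ to get $W_3$. If the words of $W_3$ are long enough, then $r_{\rho_0}(u^{-1})\geq b'$ for every non-empty product $u$ of them.

Let $\rho$ and $z=gw_1w_2\cdots$ be as in Proposition \ref{core}, and put
$$\gamma=(gw_1\cdots w_j)^{-1},\qquad j=\lfloor n^{5/4}\rfloor.$$
Since $\kappa^\rho_2(\gamma)=O(n^{5/4})$, we have $\gamma\in\mathcal S(\rho)$ for large $n$. Since $|g|=o(j)$ and $|\rho-\rho_0|\lesssim e^{-n}$, Lemma \ref{standard} gives $r_\rho(\gamma)\geq b'-o(1)$. So $\rho\notin\mathcal E$ for large $n$. Thus $\mathcal E$ misses a fixed proportion of arbitrarily small balls around $\rho_0$, which proves the claim.

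Almost every point of $\mathcal E$ is a density point, and almost every point of $\U$ is regular. Hence almost every $\rho\in\U$ with $k(\rho)=3$ and $2h_1(\rho)+h_2(\rho)>1$ has the following property: for every rational $b<\beta_*(\rho)$ there are arbitrarily long $\gamma\in\mathcal S(\rho)$ with $r_\rho(\gamma)>b$. Lemma \ref{formula} gives $\beta(\rho)\geq\beta_*(\rho)$.
\end{proof}

\section{Representations for which the two formulas differ}

\begin{proof}[Proof of Theorem \ref{example}]
We deform a reducible representation whose limit set lies in a line.

\medskip
\noindent{\em Construction of the representation and the model space.}
Let $o\in\mathbb H^2$ be the point fixed by $\mathsf{SO}(2)$, and write $\varrho(\gamma)=d_{\mathbb H^2}(o,\gamma o)$. Choose a Schottky subgroup of $\SL_2(\R)$ with critical exponent in $(\frac16,\frac14)$, and a number $s<\frac14$ above this exponent. Take three conjugates $\Gamma_1,\Gamma_2,\Gamma_3$ whose convex hulls lie far from $o$ in three different directions, so that the sums $\sum_{\gamma\in\Gamma_i\smallsetminus\{e\}}e^{-s\varrho(\gamma)}$ are very small. By ping-pong they generate a Schottky group $\Gamma=\Gamma_1*\Gamma_2*\Gamma_3$, and $\varrho$ is additive on normal forms up to a bounded error for each factor. So the critical exponent of $\Gamma$ is at most $s$.

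Let $\rho_0:\Gamma\to\SL_3(\R)$ be the sum of the inclusion and the trivial character. It is Anosov, with $\kappa_1=\kappa_2=\varrho/2$. Hence $h_1\in(\frac13,\frac12)$ for $\rho_0$ and for each $\rho_0|_{\Gamma_i}$.

Let $g$ be a high power of a non-trivial element of $\Gamma$. Form $X$ from the closed convex hull of $\Gamma o$ by attaching, for each $\gamma\in\Gamma$, an edge of length $L=\frac9{10}\varrho(g)$ from $\gamma o$ to $\gamma go$. Take $x_0=o$. Then $\frac9{10}\varrho(\gamma)\leq|\gamma|_X\leq\varrho(\gamma)$. Therefore
\begin{equation}\label{ratios}
1\leq r_{\rho_0}\leq\tfrac{10}9,\qquad\beta_2(\rho_0)\leq\tfrac59.
\end{equation}
Testing on $g$ shows that $\beta_3(\rho_0)$ tends to $\frac{10}9$ as the power grows.

\medskip
\noindent{\em Claim 1. If the power is high enough, there is $b_0<\beta_3(\rho_0)$ with $\hat H_{\rho_0}(b_0)<1-2h_1(\rho_0)$.}

Let $b_0=\frac{10}9-\varepsilon$. Suppose that $r_{\rho_0}(\gamma)\geq b_0$ and $\varrho(\gamma)\leq R$. A geodesic of $X$ from $o$ to $\gamma o$ consists of $j\leq R/L$ attached edges and $j+1$ hyperbolic segments, possibly trivial, between orbit points. Let $D$ be the total length of the segments. Then
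$$b_0(jL+D)\leq\varrho(\gamma)\leq\tfrac{10}9jL+D,$$
so $D\leq9\varepsilon R$. With $M=\sum_\Gamma e^{-\varrho}<\infty$, the number of such $\gamma$ is at most $\sum_{j\leq R/L}2^jM^{j+1}e^{9\varepsilon R}$. Thus $\hat H_{\rho_0}(b_0)\leq18\varepsilon+2L^{-1}\log(2M)$. The claim follows by taking first $\varepsilon$ small and then the power high.

\medskip
By Theorem \ref{flex}, choose $\Gamma'<\Gamma$ of finite index such that $\rho_0|_{\Gamma'}$ is flexible. Passing to $\Gamma'$ preserves $h_1$ and the $\beta_j$, and does not increase $\hat H$. Let $\mathcal V$ be a small open neighbourhood of $\rho_0|_{\Gamma'}$ consisting of flexible representations, on which \eqref{compare} holds with a small $\eta$.

Every $\rho\in\mathcal V$ has $\frac13<h_1(\rho)<\frac12$. For $b<1-\eta$, all but finitely many $\gamma$ satisfy $r_\rho(\gamma)\geq b$ by \eqref{ratios}, so $\hat H_\rho(b)=h_1(\rho)>1-2h_1(\rho)$. Together with Claim 1, this gives
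$$\beta_2(\rho)<1-\eta\leq\beta_*(\rho)\leq(1+2\eta)b_0<\beta_3(\rho)\qquad\forall\,\rho\in\mathcal V.$$
Statements (i) and (ii), for the group $\Gamma'$, now follow from Theorems \ref{main} and \ref{baire}.

\medskip
\noindent{\em Claim 2. The set $\mathcal N=\{\rho\in\mathcal V:k(\rho)=3\}$ has positive measure.}

By the Kurosh theorem, $\Gamma'=\Gamma_1'*\Gamma_2'*\Gamma_3'*\Gamma_4'$, where $\Gamma'_i=\Gamma'\cap\Gamma_i$ for $i\leq3$. Use a basis adapted to this decomposition, and let $\rho$ be regular and close to $\rho_0|_{\Gamma'}$. For $i\leq3$, Lemma \ref{codes} applied to the free group $\Gamma'_i$ gives a code in $\Gamma_i'$ which is $s'$-spread for $\rho$, for some rational $s'>\frac13$. We have $\tau_\rho(x,x',\theta)\leq\dP(\xi^1_\rho(x),\xi^1_\rho(x'))$. So by \eqref{energy} the set $\xi^1_\rho(\bd\Gamma_i')$ carries a measure of finite $s'$-energy, and its Hausdorff dimension exceeds $\frac13$. By minimality, the same holds for each of its non-empty open subsets.

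Take affine coordinates $(\mathsf x,\mathsf y)$ in which the line preserved by $\rho_0$ is $\{\mathsf y=0\}$. Fix small cylinders in the three sets $\bd\Gamma_i'$ whose images $K_i$ under $\xi^1_\rho$ lie in the chart and have disjoint projections to the $\mathsf x$-axis, for all $\rho$ close to $\rho_0|_{\Gamma'}$. Consider the projective maps
$$m_i(\mathsf x,\mathsf y)=(\mathsf x,\ p_i+q_i\mathsf x+r_i\mathsf y),\qquad(p_i,q_i,r_i)\text{ near }(0,0,1).$$
Let $m\cdot\rho\in\mathcal V$ be obtained from $\rho$ by conjugating $\rho|_{\Gamma'_i}$ by $m_i$ for $i\leq3$. Its limit set contains each $m_i(K_i)$. For points $(\mathsf x_i,\mathsf y_i)\in K_i$, put $c_1=\frac{\mathsf x_2-\mathsf x_3}{\mathsf x_1-\mathsf x_2}$ and $c_2=\frac{\mathsf x_3-\mathsf x_1}{\mathsf x_1-\mathsf x_2}$. The images of the three points are collinear if and only if $-p_3=\langle\mathbf a,\Psi\rangle$, where
\begin{align*}
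\mathbf a&=(p_1,q_1,r_1,p_2,q_2,r_2,q_3,r_3),\\
\Psi&=(c_1,c_1\mathsf x_1,c_1\mathsf y_1,c_2,c_2\mathsf x_2,c_2\mathsf y_2,\mathsf x_3,\mathsf y_3).
\end{align*}
The map $\Psi$ is bi-Lipschitz on $K_1\times K_2\times K_3$, so its image has Hausdorff dimension greater than $1$. By the Marstrand--Mattila projection theorem \cite[Ch. 9]{Ma}, for almost every $\mathbf a$ the values of $\langle\mathbf a,\Psi\rangle$ form a set of positive measure. These values are as small as we wish when $\rho$ is close to $\rho_0|_{\Gamma'}$ and $\mathbf a$ is close to $(0,0,1,0,0,1,0,1)$.

Thus, for almost every $\rho$ near $\rho_0|_{\Gamma'}$, the set of $m$ with $m\cdot\rho\in\mathcal N$ has positive measure. By Fubini's theorem there is an $m$ for which $\{\rho:m\cdot\rho\in\mathcal N\}$ has positive measure. The map $\rho\mapsto m\cdot\rho$ is a diffeomorphism, so the claim follows. This completes the proof of the theorem.
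\end{proof}

\begin{thebibliography}{99}

\bibitem{ARW} A. Algom, F. Rodriguez Hertz and Z. Wang, {\em Absolutely continuous convolutions and projections of fractal measures}, arXiv:2609.36035.

\bibitem{BKY} B. B\'ar\'any, A. K\"aenm\"aki and H. Yu, {\em Finer geometry of planar self-affine sets}, arXiv:2107.00983.

\bibitem{BPS} J. Bochi, R. Potrie and A. Sambarino, {\em Anosov representations and dominated splittings}, J. Eur. Math. Soc. 21 (2019).

\bibitem{BCLS} M. Bridgeman, R. Canary, F. Labourie and A. Sambarino, {\em The pressure metric for Anosov representations}, Geom. Funct. Anal. 25 (2015).

\bibitem{CT} R. Canary and K. Tsouvalas, {\em Topological restrictions on Anosov representations}, J. Topol. 13 (2020).

\bibitem{DKLZ} N.-B. Dang, M. Kapovich, M. Lyubich and S. Zhao, {\em Equidistribution of currents under Anosov group actions}, arXiv:2607.22920.

\bibitem{Fa} K. Falconer, {\em The Hausdorff dimension of self-affine fractals}, Math. Proc. Cambridge Philos. Soc. 103 (1988).

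\bibitem{Gu} O. Guichard, {\em Sur la r\'egularit\'e H\"older des convexes divisibles}, Ergodic Theory Dynam. Systems 25 (2005).

\bibitem{GW} O. Guichard and A. Wienhard, {\em Anosov representations: domains of discontinuity and applications}, Invent. Math. 190 (2012).

\bibitem{HK} B. Hunt and V. Kaloshin, {\em Regularity of embeddings of infinite-dimensional fractal sets into finite-dimensional spaces}, Nonlinearity 12 (1999).

\bibitem{JS} X. Jin and T. Sahlsten, {\em Absolute continuity of projections and dimension conservation for self-similar sets and measures}, arXiv:2609.29301.

\bibitem{La} F. Labourie, {\em Anosov flows, surface groups and curves in projective space}, Invent. Math. 165 (2006).

\bibitem{Li} J. Li, {\em Fourier decay, renewal theorem and spectral gaps for random walks on split semisimple Lie groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022). Numbering as in arXiv:1811.06484.

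\bibitem{Ma} P. Mattila, {\em Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{MY} C. G. Moreira and J.-C. Yoccoz, {\em Stable intersections of regular Cantor sets with large Hausdorff dimensions}, Ann. of Math. 154 (2001).

\bibitem{PY} J. Palis and J.-C. Yoccoz, {\em Homoclinic tangencies for hyperbolic sets of large Hausdorff dimension}, Acta Math. 172 (1994).

\bibitem{PSW} M. B. Pozzetti, A. Sambarino and A. Wienhard, {\em Conformality for a robust class of non-conformal attractors}, J. Reine Angew. Math. 774 (2021).

\bibitem{Ts} K. Tsouvalas, {\em The H\"older exponent of Anosov limit maps}, arXiv preprint, 2023.

\bibitem{ZZ} T. Zhang and A. Zimmer, {\em Regularity of limit sets of Anosov representations}, J. Topol. 17 (2024).

\end{thebibliography}

\end{document}
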